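\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem{definition}[lemma]{Definition}
\newcommand{\CG}{\mathcal{CG}}
\newcommand{\SDG}{\mathcal{SDG}}
\newcommand{\AC}{\mathcal{AC}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\dS}{d_{\mathcal S}}
\newcommand{\dC}{d_{\mathcal{CG}}}

\begin{document}
\title[Distortion of the superconducting disk graph]
{The distortion of the superconducting disk graph is linear in the genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hamenst\"adt proved that the superconducting disk graph of a surface $X$ in the boundary of a 3-manifold embeds quasi-isometrically in the curve graph of $X$, with constants quadratic in the Euler characteristic. We prove a linear bound and show that for handlebodies the linear order is optimal. In particular, the constants cannot be chosen independent of the genus.
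\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be an oriented irreducible 3-manifold and let $X\subset\partial M$ be a compact connected subsurface, no boundary circle of which bounds a disk in $M$. We assume that $X$ has genus $g$ and $b$ boundary circles, where $3g-3+b\geq 2$. The main example is the boundary of a handlebody of genus $g\geq 2$.

By a \emph{curve} we mean a simple closed curve in $X$ which is neither contractible nor peripheral. The \emph{curve graph} $\CG(X)$ has a vertex for each isotopy class of curves and an edge for each disjoint pair. It is hyperbolic \cite{MM99}. A \emph{disk} is a properly embedded disk in $M$ bounded by a curve. Masur and Minsky \cite{MM04} showed that the disks span a quasi-convex subgraph of $\CG(X)$. Masur and Schleimer \cite{MS13} found that this subgraph is in general not quasi-isometrically embedded. Hamenst\"adt \cite{H19} repaired this by adding two kinds of edges, and she used the resulting graph in \cite{H16} to study the disk graph itself.

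To describe these edges, call a curve $\gamma$ an \emph{$I$-bundle generator} if $M$ contains an $I$-bundle over a compact surface such that $\gamma$ is the core of a vertical boundary annulus, and such that this annulus and the horizontal boundary together make up $X$ minus a collar of $\partial X$.

\begin{defi}[\cite{H19}]
The vertices of the \emph{superconducting disk graph} $\SDG(X)$ are the isotopy classes of disks. Two disks are adjacent if some curve is disjoint from both, or if some $I$-bundle generator meets each of them exactly twice.
\end{defi}

Write $\dS$ for the distance in $\SDG(X)$, and $\dC(D,E)$ for the distance in $\CG(X)$ between the boundaries of disks $D,E$. One has $\dC\leq 6\dS$. The main theorem of \cite{H19} says that $\SDG(X)\to\CG(X)$ is a quasi-isometric embedding, with constants bounded by a quadratic polynomial in $|\chi(X)|$. We know of no later improvement of this estimate. Our first result is a linear bound.

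\begin{theo}\label{upper}
Any two disks $D,E$ satisfy
\[\dS(D,E)\leq (25|\chi(X)|+90)\,\dC(D,E).\]
\end{theo}

The hyperbolicity constant of the curve graph does not depend on the surface \cite{A13,B14,CRS14,HPW15}. Neither does the quasi-convexity constant of the set of disks, by Section 3 of \cite{H19} or by the direct argument of Vokes \cite{V19}. So one might expect Theorem \ref{upper} to hold with a universal constant. Our main result is that it does not, and that the linear order is the correct one.

\begin{theo}\label{lower}
Let $X$ be the boundary of a handlebody of genus $g\geq 13$. For every integer $r\geq 1$ there are disks $D,E$ with
\[\dC(D,E)\leq r+2\quad\text{and}\quad \dS(D,E)\geq \frac{g-8}{12}\,r.\]
\end{theo}

Thus for such a handlebody, an estimate $\dS\leq L\dC+L'$ holds with $L=50g+40$ and $L'=0$, and it fails for $L<(g-8)/12$ however large $L'$ is. We have not tried to optimize the numerical coefficients.

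Disks at distance at most two in the curve graph are adjacent in $\SDG(X)$. The case $r=1$ of Theorem \ref{lower} shows that linear distortion already occurs at distance three. This is the only obstruction to a uniform estimate.

\begin{theo}\label{uniform}
Add to $\SDG(X)$ an edge between any two disks at distance three in $\CG(X)$, and let $d_+$ be the resulting distance. Then $\frac16\dC\leq d_+\leq 367\,\dC$ for all $(M,X)$.
\end{theo}

The proof of Theorem \ref{upper} keeps an idea from \cite{H19}: a surgery path of disks can only be long in $\SDG(X)$ and short in $\CG(X)$ if it is accompanied by a long chain of nested subsurfaces. We construct these subsurfaces from pairs of arcs, in the spirit of \cite{HPW15,PS17,V19}, instead of from train tracks. Their boundaries then meet the disks at most ten times.

For Theorem \ref{lower} we build a chain of about $g/4$ nested subsurfaces whose boundary curves meet every disk, and an $I$-bundle along each of these curves. After twisting in the $I$-bundles, a short path in $\SDG(X)$ has to pass by each of them, and one edge can account for at most three. In the curve graph the whole chain has diameter one.

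\bigskip\noindent
{\bf Organization:} Theorems \ref{upper} and \ref{uniform} are proved in Section \ref{surgery}, on which the later sections do not depend. Section \ref{heights} attaches to an $I$-bundle a height function on the set of disks. The nested subsurfaces are constructed in Section \ref{nested}, and Theorem \ref{lower} is deduced in Section \ref{distortion}.

\section{Surgery and nested subsurfaces}\label{surgery}

We use the following result, which is Proposition 2.4 of \cite{H19}.

\begin{proposition}\label{common}
If some curve meets each of the disks $D,E$ in at most $k\geq 1$ points, then $\dS(D,E)\leq 2k+4$.
\end{proposition}

A \emph{peripheral annulus} is an annulus in $X$ which has a component of $\partial X$ as a boundary circle. A compact connected graph $G$ in the interior of $X$ is \emph{essential} if it is contained neither in a disk in $X$ nor in a peripheral annulus. For such a graph, let $\Sigma(G)$ be a regular neighborhood of $G$ together with all complementary disks and peripheral annuli. Each component of $\partial\Sigma(G)-\partial X$ is then a curve. If $G'\subset G$ are both essential, we may assume that $\Sigma(G')\subset\Sigma(G)$. If $G$ is disjoint from another essential graph, then $\Sigma(G)\neq X$.

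\begin{lemma}\label{three}
Let $\alpha,\beta$ be curves in minimal position. If compact arcs $a\subset\alpha$ and $b\subset\beta$ have at least three common points, then $a\cup b$ is essential.
\end{lemma}
\begin{proof}
Lifts of $\alpha$ and $\beta$ to the universal cover cross at most once, so $a\cup b$ does not lie in a disk. Suppose that it lies in a peripheral annulus. Choose a component of the preimage of this annulus and a generator $\tau$ of its stabilizer. Lift $a$ and $b$ to this component, and extend these lifts to lifts $\tilde\alpha,\tilde\beta$ of $\alpha,\beta$. The three common points give three distinct integers $k$ for which $\tau^k\tilde\beta$ crosses $\tilde\alpha$.

Compactify the universal cover to a closed disk, using a hyperbolic metric with geodesic boundary. Remove from its boundary circle the closure of the boundary geodesic preserved by $\tau$. What remains is a line on which $\tau$ acts as the unit translation. As $\tilde\alpha$ does not cross $\tau\tilde\alpha$, its endpoints bound an open interval of length at most one in this line. If $\tau^k\tilde\beta$ crosses $\tilde\alpha$, then one of its two endpoints lies in this interval. This happens for at most two values of $k$, a contradiction.
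\end{proof}

Now let $D,E$ be intersecting disks whose boundaries are in minimal position and for which $D\cap E$ consists of arcs. We recall the nested surgery paths of \cite{MM04}; see also \cite{V19} and Section 4 of \cite{H19}.

Let $E^1$ be a minimal half-disk cut off from $E$ by an arc of $D\cap E$, and let $D^1$ be one of the half-disks which this arc cuts off from $D$. Suppose that $D^p$ is defined and contains arcs of $D\cap E$ other than the one in its boundary. Among the half-disks which these arcs cut off from $E$ choose a minimal one $E^{p+1}$, and let $D^{p+1}\subset D^p$ be the half-disk cut off from $D$ by the same arc. The process ends with some $D^n$.

Each $D_p=D^p\cup E^p$ is an embedded disk. Its boundary is not contractible in $X$ by minimal position, and it is not peripheral by the assumption on $\partial X$. Consecutive members of the sequence $D=D_0,D_1,\dots,D_n,E$ can be made disjoint. For $p\geq 1$ we have
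\[\partial D_p=a_p\cup b_p,\qquad a_1\supset a_2\supset\dots\supset a_n,\]
where $a_p\subset\partial D$ and $b_p\subset\partial E$ are compact arcs which meet exactly in their endpoints. In particular, the interior of $b_p$ lies in a single component of $\partial E-a_q$ whenever $q\geq p$.

The curves $c,c'$ below are chosen so that $c,c',\partial D,\partial E$ are pairwise in minimal position, without triple points. For $1\leq p\leq n$, call $c$ \emph{$p$-tame} if every component of $c-a_p$ meets every component of $\partial E-a_p$ in at most two points. Let $t(c)$ be the largest $p$ for which $c$ is $p$-tame, and put $t(c)=0$ if there is none.

\begin{proposition}\label{retraction}
If $c,c'$ are disjoint, then
\[\dS(D_{t(c)},D_{t(c')})\leq 25|\chi(X)|+90\quad\text{and}\quad d_+(D_{t(c)},D_{t(c')})\leq 367.\]
\end{proposition}
\begin{proof}
We may assume that $t(c')<t(c)$. Put $s=t(c')+1$ and $q=t(c)$. Since $c'$ is not $s$-tame, a component of $c'-a_s$ meets a component $e$ of $\partial E-a_s$ at least three times. By Lemma \ref{three} there is an essential graph $G'\subset c'\cup e$ disjoint from $a_s$.

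If $c$ meets $a_q$ at most twice, put $\zeta=c$. Otherwise let $\zeta$ be a subarc of $c$ which meets $a_q$ in its two endpoints and in exactly one further point. In both cases $\zeta-a_q$ consists of at most two components of $c-a_q$. As $c$ is $q$-tame,
\begin{equation}\label{four}
|\zeta\cap e|\leq 4\quad\text{and}\quad|\zeta\cap b_p|\leq 4\quad(s\leq p\leq q).
\end{equation}
In particular, $\zeta-e$ has at most five components. Let $u$ be the largest $p\in[s,q]$ such that one of them meets $a_p$ at least three times, and put $u=s-1$ if there is no such $p$. We treat the indices above and below $u$ separately. Either range may be empty.

\smallskip
{\sl The range $u<p\leq q$.} Here $|\zeta\cap a_p|\leq 10$, so $|\zeta\cap\partial D_p|\leq 14$. If $\zeta=c$, put $z=c$. Otherwise $\zeta\cup a_q$ is an essential graph of Euler characteristic $-1$, by Lemma \ref{three}. Since $\chi(X)\leq -2$, we have $\Sigma(\zeta\cup a_q)\neq X$. Hence some boundary component $z$ of a regular neighborhood of $\zeta\cup a_q$ is a curve. It meets $\partial D_p$ at most once near each end of $a_q$, at most twice near each point of $\zeta\cap(\partial D_p-a_q)$, and nowhere else.

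In both cases the single curve $z$ meets each disk of this range at most $30$ times. By Proposition \ref{common}, any two of these disks have $\dS$-distance at most $64$.

\smallskip
{\sl The range $s\leq p\leq u$.} Choose a compact arc $\zeta'\subset\zeta-e$ which meets $a_u$ at least three times. The graphs $a_p\cup\zeta'$ decrease with $p$. They are essential by Lemma \ref{three}, and they are disjoint from $G'$. Thus $\Sigma_p=\Sigma(a_p\cup\zeta')$ defines a sequence
\[X\neq\Sigma_s\supset\Sigma_{s+1}\supset\dots\supset\Sigma_u\]
of connected essential subsurfaces. Counting as before and using (\ref{four}), we get
\begin{equation}\label{ten}
|\partial\Sigma_p\cap\partial D_p|\leq 2+2\cdot 4=10.
\end{equation}

Divide $[s,u]$ into the maximal intervals on which $\chi(\Sigma_p)$ is constant. There are at most $|\chi(X)|+1$ of them. If $p_0$ is the first index of such an interval and $p$ is any other, then $\Sigma_{p_0}-\Sigma_p$ is a union of annuli. So a fixed component of $\partial\Sigma_{p_0}-\partial X$ is isotopic to a component of $\partial\Sigma_p$ for every $p$ in the interval. By (\ref{ten}) and Proposition \ref{common}, any two disks belonging to one interval have $\dS$-distance at most $24$.

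\smallskip
It takes one edge to enter each of these intervals, and one to enter the range $(u,q]$. Altogether,
\[\dS(D_{s-1},D_q)\leq 25(|\chi(X)|+1)+65,\]
which is the first estimate.

For the second, consider the interval of all $p\in[s,u]$ with $\chi(X)+6\leq\chi(\Sigma_p)\leq-6$, and let $p\leq p'$ belong to it. By (\ref{ten}), cutting $\Sigma_{p'}$ along $\partial D_{p'}$ raises the Euler characteristic by at most five. Thus some component of $\Sigma_{p'}-\partial D_{p'}$ has negative Euler characteristic. This component is $\pi_1$-injective in $X$ and disjoint from the curve $\partial D_{p'}$, so it contains a curve $y'$. For the same reason $X-\Sigma_p$ contains a curve $y$ disjoint from $\partial D_p$. The curves $y,y'$ are disjoint, and hence $d_+(D_p,D_{p'})\leq 1$. At most $12$ other values of $\chi(\Sigma_p)$ occur. Therefore $d_+(D_{s-1},D_q)\leq 12\cdot 25+2+65=367$.
\end{proof}

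\begin{proof}[Proof of Theorems \ref{upper} and \ref{uniform}]
Let $\partial D=c_0,c_1,\dots,c_L=\partial E$ be a geodesic in $\CG(X)$. We may assume that $L\geq 2$ and that these curves are pairwise in minimal position, without triple points. Choose a nested surgery path as above.

Since $c_{L-1}$ is disjoint from $\partial E$, we have $t(c_{L-1})=n$. The curve $c_1$ is disjoint from $\partial D$. If $p=t(c_1)\geq 1$, then $c_1-a_p=c_1$, so $c_1$ meets $\partial D_p$ at most twice by tameness. Thus $\dS(D,D_{t(c_1)})\leq 8$. With $C=25|\chi(X)|+90$, Proposition \ref{retraction} gives
\[\dS(D,E)\leq 8+(L-2)C+1\leq CL.\]
The same computation applies to $d_+$ with $C=367$. Finally, the endpoints of the added edges have distance three in $\CG(X)$, so $\dC\leq 6d_+$.
\end{proof}

\section{Heights in $I$-bundles}\label{heights}

From now on $H$ is a handlebody of genus $g$ and $X=\partial H$. A curve is \emph{diskbusting} if it has positive intersection number with the boundary of every disk. By the loop theorem, a separating curve is diskbusting if and only if both complementary subsurfaces are $\pi_1$-injective in $H$.

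For an essential subsurface $F\subset X$, let $\AC(F)$ be the graph of essential arcs and non-peripheral curves in $F$, with edges given by disjointness. Distances in $\AC(F)$ are bounded in terms of the intersection number $\iota$. For the subsurfaces used below, $\AC(F)$ is quasi-isometric to the curve graph of $F$. So it is hyperbolic, and orbits of pseudo-Anosov maps are quasi-geodesics \cite{MM99}.

A curve $c$ in minimal position with $\partial F$ \emph{cuts} $F$ if it crosses $\partial F$ or is a non-peripheral curve in $F$. The components of $c\cap F$ then form a set of diameter at most one in $\AC(F)$, the \emph{projection} of $c$. For a subset $A$ of the base of a product with $[0,1]$ we write $A^0=A\times\{0\}$ and $A^1=A\times\{1\}$.

\begin{definition}
Let $\gamma$ be a separating diskbusting curve. A \emph{window} along $\gamma$ is a submanifold $\W=F\times[0,1]$ of $H$ with the following properties.
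\begin{enumerate}
\item $F$ is a compact connected surface of positive genus with two boundary circles $\gamma,\delta$. Here the given curve is identified with $\gamma\times\{\frac12\}$.
\item $\W\cap X=F^0\cup(\gamma\times[0,1])\cup F^1$, and $\delta^0,\delta^1$ are essential in $X$.
\end{enumerate}
A \emph{vertical disk} in $\W$ is the product with $[0,1]$ of a non-separating arc in $F$ with both endpoints on $\gamma$. A curve \emph{misses} $\W$ if it cuts neither $F^0$ nor $F^1$.
\end{definition}

A window is $\pi_1$-injective in $H$, and the boundary of every disk cuts both $F^0$ and $F^1$. Vertical disks are disjoint from $\delta^0$ and $\delta^1$. A curve which misses $\W$ is isotopic to $\gamma$ or can be made disjoint from $\W$, so it meets each vertical disk at most twice.

In the language of Masur and Schleimer, $F^0$ and $F^1$ are paired holes, and the two projections of a disk are close to each other; see Section 12 of \cite{MS13}. We only need a weak form of this principle, and we prove it directly.

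\begin{lemma}\label{cancel}
Let $F\times[0,1]$ be a window, $v$ a non-peripheral curve in $F$ and $D$ a disk. There are arcs $a,b\subset F$, belonging to the projections of $\partial D$ to $F^0$ and $F^1$ respectively, with lifts to the universal cover of $F$ which cross at least $\frac12\min\{\iota(a,v),\iota(b,v)\}$ common lifts of $v$.
\end{lemma}
\begin{proof}
Put $\partial D$ in minimal position with $\gamma$, $\partial F^0$, $\partial F^1$, $v^0$ and $v^1$. The preimage of $v\times[0,1]$ in the universal cover of $H$ is a union of disjoint separating strips, whose dual graph is a tree. Each strip has one boundary line over $v^0$ and one over $v^1$.

The curve $\gamma$ divides $\partial D$ into arcs which lie alternately on its two sides. Consider one on the side $Y$ containing $F^0$. A lift of it lies in a component of the preimage of $Y$, and this component is the universal cover of $Y$. By minimal position, the lift meets each line over $v^0$ at most once, and hence each strip at most once. The same holds on the other side. So a lift of $\partial D$ determines a closed edge path in the tree which is a concatenation of reduced paths, one for each arc.

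At some junction, at least half of one of the two adjacent reduced paths cancels. For otherwise a nontrivial reduced closed path would remain after cancellation. Let $a^0\subset F^0$ and $b^1\subset F^1$ be the components of $\partial D\cap F^0$ and $\partial D\cap F^1$ next to this junction. The two adjacent paths have lengths at least $\iota(a,v)$ and $\iota(b,v)$. Read from the junction, they begin with the strips crossed by the lifts of $a^0$ and $b^1$. These lifts lie in the same component of the preimage of the window, which is the product of $[0,1]$ with the universal cover of $F$. The lemma follows.
\end{proof}

\begin{proposition}\label{height}
Let $\W=F\times[0,1]$ be a window. Let $\varphi$ be a homeomorphism of $F$ which fixes $\partial F$ pointwise and whose mapping class is pseudo-Anosov. Let $\Phi:H\to H$ be equal to $\varphi\times\mathrm{id}$ on $\W$ and to the identity elsewhere. Then there are an integer valued function $h$ on the set of isotopy classes of disks and a number $K>0$ with the following properties.
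\begin{enumerate}
\item $h(\Phi D)=h(D)+1$ for every disk $D$.
\item If $|h(D)-h(E)|>K$, then every curve which meets each of $D,E$ at most twice misses $\W$.
\end{enumerate}
\end{proposition}
\begin{proof}
Fix a non-peripheral curve $v\subset F$. For a vertex $x$ of $\AC(F)$, let $\eta(x)$ be the smallest integer $n$ for which the distance from $x$ to $\varphi^nv$ is minimal. Then $\eta(\varphi x)=\eta(x)+1$. Since $\eta$ is a nearest point projection to a quasi-geodesic in a hyperbolic graph, it is coarsely Lipschitz. For the same reason, if $\eta(x_i)\to\pm\infty$, then $x_i$ converges in the Gromov boundary to the attracting or repelling lamination $\lambda^\pm$ of $\varphi$.

For $\epsilon=0,1$ let $h^\epsilon(D)$ be the minimum of $\eta$ on the projection of $\partial D$ to $F^\epsilon$. Both functions satisfy (1). If a curve cuts $F^\epsilon$ and meets each of $D,E$ at most twice, then $|h^\epsilon(D)-h^\epsilon(E)|$ is bounded independently of $D,E$. So $h=h^0$ is as required, provided that $h^0-h^1$ is bounded.

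Suppose that it is not. After applying powers of $\Phi$, and perhaps exchanging $0$ and $1$, we find disks $D_i$ with $h^0(D_i)\to\infty$ and $h^1(D_i)\to-\infty$. Let $a_i,b_i$ be the arcs which Lemma \ref{cancel} provides for $D_i$. Then $a_i\to\lambda^+$ and $b_i\to\lambda^-$. In particular, their intersection numbers with $v$ tend to infinity. Fix a hyperbolic metric on $F$ with geodesic boundary and make $v,a_i,b_i$ geodesic. There are lifts $\tilde a_i,\tilde b_i$ which cross $k_i\to\infty$ common lifts of $v$.

Translate these lifts so that $\tilde a_i$ crosses a middle one of these $k_i$ lines within a fixed compact set. Distinct lifts of $v$ are a definite distance apart, so the first and the last of the $k_i$ lines leave every compact set. After passing to a subsequence, $\tilde a_i$ converges to a complete geodesic, and these two lines shrink to its endpoints. Hence $\tilde b_i$ converges to the same geodesic. Its image $\ell$ in $F$ meets $v$, so it is not a boundary circle.

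Choose non-peripheral curves $c_i\subset F$ disjoint from $a_i$. They also converge to $\lambda^+$ in the Gromov boundary. By \cite{K99,H06}, this implies that every Hausdorff limit of their geodesic representatives contains $\lambda^+$. Consequently $\ell$ does not cross $\lambda^+$. In the same way, $\ell$ does not cross $\lambda^-$.

The complementary regions of $\lambda^+$ are ideal polygons and crowns about $\partial F$. Thus $\ell$ is a leaf of $\lambda^+$ or has an end asymptotic to a leaf, and its closure contains $\lambda^+$. Since $\lambda^+$ crosses $\lambda^-$, so does $\ell$. This is a contradiction.
\end{proof}

The number $K$ is allowed to depend on $H$, $\W$ and $\varphi$. It will not enter the final estimate.

\section{Nested diskbusting curves}\label{nested}

This section is devoted to the following construction.

\begin{proposition}\label{chain}
Let $m\geq 2$ and $g\geq 4m+5$. There are subsurfaces $Y_0\subset Y_1\subset\dots\subset Y_m$ of $X$, each bounded by a single diskbusting curve, and windows $\W_j$ along $\partial Y_j$ with the following properties.
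\begin{enumerate}
\item The windows have a common vertical disk.
\item No curve misses three consecutive windows $\W_{j-1},\W_j,\W_{j+1}$.
\end{enumerate}
\end{proposition}

Let $B$ be a surface of genus $2m+1$ with one boundary circle, and let $\alpha\subset B$ be an arc from an interior point $o$ to $\partial B$. Write $H$ as a boundary connected sum of $B\times[0,1]$ and a handlebody of genus $g-4m-2\geq 3$, along a disk in $\partial B\times(0,1)$ disjoint from $\alpha\times[0,1]$. Then
\[\sigma=(\alpha\times[0,1])\cap X\]
is an arc from $o^0$ to $o^1$.

A \emph{side} is a subsurface of $X$ bounded by a single curve which crosses $\sigma$ exactly once. The closure of the complement of a side is a side. For sides $P,Q$ we write $P<Q$ if $P$ lies in the interior of $Q$ and has smaller genus. Differences of subsurfaces or of submanifolds are understood to be closed.

A \emph{square} $(P;Q,Q';T)$ consists of sides with $P<Q<T$ and $P<Q'<T$. Let $R$ be obtained from $T-P$ by removing a thin neighborhood of $\sigma$. This is a surface of genus at least two with one boundary circle, and $\partial Q\cap R$ and $\partial Q'\cap R$ are essential arcs in it. The square is \emph{generic} if these arcs have distance at least four in $\AC(R)$. Replacing all four sides by their complements turns a generic square into a generic square.

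Any three sides $P<Q<T$ belong to a generic square. Indeed, we can take $Q'=f(Q)$, where $f$ is a high power of a pseudo-Anosov map of $R$, extended by the identity.

\begin{lemma}\label{ladder}
Suppose that the squares $(P_{i-1};Q_{i-1},P_i;Q_i)$ are generic for $1\leq i\leq l$. Then every curve in $P_l$ cuts $Q_0$.
\end{lemma}

Here a curve is said to be in a side if it can be isotoped into it, so the boundary of the side is included.

\begin{proof}
First let $(P;Q,Q';T)$ be any generic square. The curves $\partial Q$ and $\partial R$ meet twice and divide $X$ into four regions of positive genus, so they are in minimal position. One of these regions is $Q-R$, which is isotopic to $P$. Let $c$ be a curve which is in $Q$ but not in $P$, and put it in minimal position with $\partial Q$ and $\partial R$. Then $c$ is disjoint from $\partial Q$, and it either crosses $\partial R$ or lies in $Q\cap R$. In both cases it cuts $R$, and its projection is within distance one of $\partial Q\cap R$. The same applies to $Q'$. As the square is generic, we obtain:
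\begin{itemize}
\item[$(*)$] If $c$ is in $Q$, $c'$ is in $Q'$ and $\iota(c,c')=0$, then $c$ or $c'$ is in $P$.
\end{itemize}

Every curve in $P_0$ cuts $Q_0$ because $P_0<Q_0$. Assume that every curve in $P_{i-1}$ cuts $Q_0$. Then the curve $\partial Q_0$ is in $Q_{i-1}$ but not in $P_{i-1}$. A curve in $P_i$ which did not cut $Q_0$ would be disjoint from $\partial Q_0$, and it would not be in $P_{i-1}$ either. This contradicts $(*)$, and the lemma follows by induction.
\end{proof}

A \emph{grid} is a family of sides $S(i,j)$, $0\leq i,j\leq m$, for which all squares
\[\bigl(S(i,j);\,S(i,j+1),\,S(i+1,j);\,S(i+1,j+1)\bigr)\]
are generic. Every chain
\begin{equation}\label{border}
S(0,0)<S(0,1)<\dots<S(0,m)<S(1,m)<\dots<S(m,m)
\end{equation}
extends to a grid. Namely, for $i=0,\dots,m-1$ in turn, and for $j=m-1,\dots,0$, choose $S(i+1,j)$ so as to complete $S(i,j)<S(i,j+1)<S(i+1,j+1)$ to a generic square. A grid thus has $m^2$ squares but needs only $2m$ handles between its extreme members. This is the source of the linear bound.

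We next explain how to keep the boundaries of sides diskbusting. Call a subsurface $A$ of the interior of $B$ \emph{admissible} if $A^0$ is a side; then $A^1$ is a side as well. Let $A^+$ be the union of $A$ with a thin neighborhood of $\alpha$, and put $\hat A=A^+\times[0,1]$. Then $\hat A\cap X$ is the union of $A^0$, $A^1$ and a strip along $\sigma$. The frontier of $\hat A$ in $H$ is a disk, so $H_A=H-\hat A$ is a handlebody. Its genus is $g$ minus twice the genus of $A$.

\begin{lemma}\label{summand}
Let $S$ be a side whose boundary separates $A^0$ from $A^1$. Then $\partial S$ is diskbusting in $H$ if and only if the boundary of $S-\hat A$ is diskbusting in $H_A$.
\end{lemma}
\begin{proof}
By van Kampen's theorem, $\pi_1H=\pi_1A*\pi_1H_A$ and $\pi_1S=\pi_1A*\pi_1(S-\hat A)$. The homomorphism $\pi_1S\to\pi_1H$ is the free product of the identity with $\pi_1(S-\hat A)\to\pi_1H_A$. So one of these homomorphisms is injective if and only if the other is. The same holds for $X-S$.
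\end{proof}

We use the following special case of Theorem 1 of Li \cite{L12}. It was obtained independently by Masur and Schleimer (Theorem 12.1 of \cite{MS13}).

\begin{theorem}\label{li}
Let $H'$ be a handlebody and let $R\subset\partial H'$ be a subsurface bounded by a single diskbusting curve. Then either $H'=R\times[0,1]$ with $R=R^0$, or the projections of the boundaries of all disks in $H'$ form a bounded subset of $\AC(R)$.
\end{theorem}

\begin{lemma}\label{busting}
Let $A$ be admissible and let $A^0<Q<T$ be sides with $T\cap A^1=\emptyset$. Suppose that $\partial T$ is diskbusting and that the genus of $T$ is not $g/2$. Then there is a generic square $(A^0;Q,Q';T)$ such that $Q'$ has the same genus as $Q$ and $\partial Q'$ is diskbusting. The same holds with $A^0$ and $A^1$ exchanged.
\end{lemma}
\begin{proof}
For $P=A^0$, the surface $R$ in the definition of a square is $T-\hat A\subset\partial H_A$. Its boundary is diskbusting in $H_A$ by Lemma \ref{summand}. If $H_A$ were the product $R\times[0,1]$, then $T$ would have genus $g/2$. So by Theorem \ref{li}, the disks of $H_A$ project to a bounded subset of $\AC(R)$.

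Let $Q'=f(Q)$ for a high power $f$ of a pseudo-Anosov map of $R$. Then the square is generic. Moreover, the boundary of $Q'-\hat A=f(Q\cap R)$ is a non-peripheral curve in $R$ which is far from this bounded subset. As the boundary of every disk of $H_A$ cuts $R$, this curve is diskbusting in $H_A$. By Lemma \ref{summand}, $\partial Q'$ is diskbusting in $H$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{chain}]
We construct one grid for the windows and one for the subsurfaces $Y_j$.

\smallskip
{\sl Step 1: A grid in $B$.} Choose admissible subsurfaces of genus $1,2,\dots,2m+1$ whose copies in $B^0$ form a chain as in (\ref{border}), and extend it to a grid. Its members have the form $A(i,j)^0$ with $A(i,j)$ admissible. The sides $A(i,j)^1$ form a grid as well. Put
\[A_j=A(m-j,j)\qquad(0\leq j\leq m).\]

\smallskip
{\sl Step 2: A first diskbusting curve.} For $A=A(m,m)$, the handlebody $H_A$ has genus at least three. Its boundary contains a one-holed torus with diskbusting boundary. To find one, make $H_A$ one half of a Heegaard splitting of distance at least two \cite{He01}, and take a disk which cuts off a solid torus from the other half.

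Isotope this one-holed torus so that it meets the disk $\hat A\cap H_A$ exactly in the part of its boundary circle which lies in $A^+\times[0,\frac12]$. Its union with $(A^+\times[0,\frac12])\cap X$ is a side $Y(0,m)$ of genus $2m+2<g/2$. The complement $Z(0,m)$ has genus bigger than $g/2$. We have $A(m,m)^0<Y(0,m)$ and $A(m,m)^1<Z(0,m)$. The common boundary of $Y(0,m)$ and $Z(0,m)$ is diskbusting by Lemma \ref{summand}.

\smallskip
{\sl Step 3: A grid in $X$.} For $j=m-1,\dots,0$ in turn, Lemma \ref{busting} provides a side $Y(0,j)$ with diskbusting boundary for which the square
\begin{equation}\label{joinY}
\bigl(A(m,j)^0;\,A(m,j+1)^0,\,Y(0,j);\,Y(0,j+1)\bigr)
\end{equation}
is generic. In the same way, for $i=1,\dots,m$ we obtain a side $Z(i,m)$ with diskbusting boundary for which the square
\begin{equation}\label{joinZ}
\bigl(A(m-i,m)^1;\,A(m-i+1,m)^1,\,Z(i,m);\,Z(i-1,m)\bigr)
\end{equation}
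is generic. The hypotheses of the lemma persist: the new sides lie in $Y(0,m)$ or $Z(0,m)$ respectively, and their genus is at most $2m+1<g/2$.

Put $Y(i,m)=X-Z(i,m)$ and extend the chain
\[Y(0,0)<\dots<Y(0,m)<Y(1,m)<\dots<Y(m,m)\]
to a grid $Y(i,j)$. Let $Z(i,j)=X-Y(i,j)$, and define $Y_j=Y(j,j)$ and $Z_j=Z(j,j)$. Then $Y_0<\dots<Y_m$. A curve disjoint from $\partial Y_j$ is in $Y_j\subset Y(m,m)$ or in $Z_j\subset Z(0,0)$. As $Y(m,m)$ and $Z(0,0)$ have diskbusting boundary, such a curve does not bound a disk. Thus $\partial Y_j$ is diskbusting.

\smallskip
{\sl Step 4: The windows.} We have
\[A_j^0\subset A(m,j)^0<Y(0,j)\subset Y_j,\qquad A_j^1\subset A(m-j,m)^1<Z(j,m)\subset Z_j.\]
So $\partial Y_j$ meets $\hat A_j$ in a single arc across the strip along $\sigma$. After sliding it along the strip, we may assume that this arc lies at height $\frac12$. The product structure of $\hat A_j$ then extends over a thin neighborhood of $\partial Y_j$ in $H$. This gives a product $\W_j=F_j\times[0,1]$, where $F_j$ is the union of $A_j^+$ with an annulus having $\partial Y_j$ as one boundary circle.

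The surface $F_j$ has two boundary circles and the same genus as $A_j$. This genus is positive and smaller than the genus of $Y_j$ and of $Z_j$. Hence $\W_j$ is a window along $\partial Y_j$. As $A(0,0)\subset A_j$ for all $j$, a non-separating arc in $A(0,0)^+$ with endpoints on $\partial B$ defines a disk which is vertical in every $\W_j$. This shows (1).

\smallskip
{\sl Step 5: Curves missing the windows.} For $j<m$ consider the two chains
\begin{gather*}
A(m-j-1,j)^0<\dots<A(m,j)^0<Y(0,j)<\dots<Y(j,j),\\
A(m-j-1,j+1)^0<\dots<A(m,j+1)^0<Y(0,j+1)<\dots<Y(j,j+1).
\end{gather*}
Take the first as $(P_i)$ and the second as $(Q_i)$ in Lemma \ref{ladder}. Each square which occurs belongs to one of our grids or is the square (\ref{joinY}). Hence every curve in $Y_j$ cuts $A_{j+1}^0$, and therefore does not miss $\W_{j+1}$.

For $j>0$ we argue in the same way with the chains
\begin{gather*}
A(m-j,j-1)^1<\dots<A(m-j,m)^1<Z(j,m)<\dots<Z(j,j),\\
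A(m-j+1,j-1)^1<\dots<A(m-j+1,m)^1<Z(j-1,m)<\dots<Z(j-1,j).
\end{gather*}
Now the squares come from the grid in $B^1$, from (\ref{joinZ}), and from complements of squares of the grid of Step 3. Hence every curve in $Z_j$ cuts $A_{j-1}^1$, and therefore does not miss $\W_{j-1}$.

A curve which misses $\W_j$ is disjoint from $\partial Y_j$, so it is in $Y_j$ or in $Z_j$. This shows (2).
\end{proof}

\section{Distortion in the case of handlebodies}\label{distortion}

It remains to twist in the windows of Proposition \ref{chain}. In the next lemma the same window may occur several times.

\begin{lemma}\label{twist}
Let $\mathcal U_1,\dots,\mathcal U_n$ be a sequence of windows with a common vertical disk $V$, and suppose that no curve misses four consecutive members of the sequence. Let $\Phi_t$ be a homeomorphism associated to $\mathcal U_t$ as in Proposition \ref{height}. Then there are integers $N_1,\dots,N_n$ such that
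\[\dS\bigl(V,\Phi_1^{N_1}\cdots\Phi_n^{N_n}V\bigr)\geq n/3.\]
\end{lemma}
\begin{proof}
Let $h_t$ be the function given by Proposition \ref{height} for $\mathcal U_t$ and $\Phi_t$, and choose $K$ to work for all $t$. For integers $N_t$ yet to be chosen, put $\Psi_0=\mathrm{id}$ and
\[\Psi_t=\Phi_1^{N_1}\cdots\Phi_t^{N_t},\quad V_t=\Psi_tV,\quad \mathcal U_t'=\Psi_{t-1}\mathcal U_t=\Psi_t\mathcal U_t,\quad h_t'=h_t\circ\Psi_{t-1}^{-1}.\]
The disks $V_{t-1}$ and $V_t$ are vertical in the window $\mathcal U_t'$. The function $h_t'$ has property (2) of Proposition \ref{height} for this window, with the same $K$.

Let $0\leq s<t\leq u\leq n$. Then $h_t'(V_s)$ does not depend on $N_t$, whereas
\[h_t'(V_u)=N_t+h_t\bigl(\Phi_{t+1}^{N_{t+1}}\cdots\Phi_u^{N_u}V\bigr).\]
So once the other exponents are fixed, the inequality
\begin{equation}\label{large}
|h_t'(V_u)-h_t'(V_s)|>nK
\end{equation}
fails for at most $2nK+1$ values of $N_t$. Among the $J^n$ choices of exponents in $\{1,\dots,J\}$, at most $n^3(2nK+1)J^{n-1}$ therefore violate (\ref{large}) for some triple $(s,t,u)$. Taking $J$ large, we can fix exponents for which (\ref{large}) holds for all triples.

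We claim that a curve $c$ misses $\mathcal U_t'$ for at most three values of $t$. Suppose that it misses $\mathcal U_s'$ and $\mathcal U_u'$, where $s<u$. Then it meets each of $V_s,V_u$ at most twice. By (\ref{large}) and Proposition \ref{height}, it misses $\mathcal U_t'$ for all $t\in[s,u]$. For these $t$ the curve $\Psi_{t-1}^{-1}c$ misses $\mathcal U_t$. It is thus fixed by $\Phi_t$, and so $\Psi_t^{-1}c=\Psi_{t-1}^{-1}c$. It follows that the single curve $\Psi_s^{-1}c$ misses all of $\mathcal U_s,\dots,\mathcal U_u$. Hence $u-s\leq 2$, which proves the claim.

Now take a geodesic in $\SDG(X)$ from $V_0$ to $V_n$. We may assume that its length $L$ is at most $n$. By the definition of $\SDG(X)$, we can choose for each of its edges a curve which meets both endpoints at most twice. For every $t$, inequality (\ref{large}) with $s=0$ and $u=n$ shows that $h_t'$ changes by more than $K$ along some edge. The curve chosen for that edge misses $\mathcal U_t'$. By the claim, $n\leq 3L$.
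\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
Put $m=\lfloor(g-5)/4\rfloor$, so that $m\geq 2$ and $m\geq(g-8)/4$. Take the subsurfaces $Y_j$, the windows $\W_j$ and the common vertical disk $V$ from Proposition \ref{chain}. Let $n=rm+1$ and let $j(1),\dots,j(n)$ be the sequence
\[0,1,\dots,m-1,m,m-1,\dots,1,0,1,\dots\]
which traverses $[0,m]$ exactly $r$ times. Any four consecutive terms contain three consecutive integers. Thus Lemma \ref{twist} applies to the windows $\mathcal U_t=\W_{j(t)}$. In the notation of its proof, the disks $D=V_0$ and $E=V_n$ satisfy
\[\dS(D,E)\geq\frac n3\geq\frac{g-8}{12}\,r.\]

To estimate their distance in the curve graph, note that $\Phi_t$ preserves $Y_{j(t)}$. Put $Y_t'=\Psi_{t-1}Y_{j(t)}=\Psi_tY_{j(t)}$. The pair $(Y_t',Y_{t+1}')$ is the image of $(Y_{j(t)},Y_{j(t+1)})$ under $\Psi_t$. So up to isotopy, $Y_t'$ increases while $j(t)$ increases and decreases while $j(t)$ decreases. For the subsurfaces $S_l=Y_{lm+1}'$ $(0\leq l\leq r)$ this gives
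\[S_0\subset S_1\supset S_2\subset S_3\supset\cdots.\]

Since $D$ is vertical in a window along $\partial S_0$, it is disjoint from a curve $c_0$ in $S_0$. Since $E$ is vertical in a window along $\partial S_r$, there is a curve disjoint from $E$ on each side of $\partial S_r$. Let $c_r$ be such a curve, chosen outside $S_r$ if $r$ is odd and inside $S_r$ if $r$ is even. Put $c_l=\partial S_l$ for $0<l<r$. Consecutive members of the sequence
\[\partial D,\ c_0,\ c_1,\ \dots,\ c_r,\ \partial E\]
are disjoint, and therefore $\dC(D,E)\leq r+2$.
\end{proof}

\end{document}
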